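\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pv}{p.v.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bound states of bent electrostatic shells]{Existence and absence of bound states for electrostatic $\delta$-shells supported on bent curves}
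\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether bending the support of an electrostatic $\delta$-shell always creates an eigenvalue of the planar Dirac operator, as it does for a Schr\"odinger operator with an attractive $\delta$-interaction. The answer is negative at every nonzero, noncritical coupling $\eta$. An operator inequality shows that a bent curve with straight ends binds for all masses if its Kerzman--Stein operator has norm less than $|1/\eta-\eta/4|$, and we prove that this constant is sharp. Moreover, every local deformation of a line fails to bind for an interval of couplings once the mass is small. A Lorentz scalar term weaker than the electrostatic one is allowed throughout.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle attracted to an infinite curve can be trapped by the geometry alone. For the planar Schr\"odinger operator with an attractive $\delta$-interaction this is a theorem of Exner and Ichinose~\cite{EI01}: an asymptotically straight curve which is not a line produces an eigenvalue below the essential spectrum. The effect is universal, in the sense that neither the shape of the bend nor the size of the coupling matters; see~\cite[Chap.~10]{EK15} for the background.

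The relativistic version of the model is the Dirac operator with a $\delta$-shell,
\begin{align}\label{eq:formal}
 D=-i\sigma\cdot\nabla+m\sigma_3+(\eta+\tau\sigma_3)\delta_\Sigma,
\end{align}
where $m>0$ is the mass and $\eta,\tau\in\R$ are the electrostatic and the Lorentz scalar coupling. Such operators were first studied for compact shells~\cite{DES89,AMV14}. Behrndt, Exner, Holzmann and Tu\v{s}ek~\cite{BEHT} defined them for smooth curves with straight ends and found the essential spectrum. They pointed out that the available results on eigenvalues in its gap are not universal in the above sense, and they posed the problem of extending them to a wider class of operators.

The published results concern two situations. For $\eta=\tau<0$ an eigenvalue exists close to the nonrelativistic limit~\cite[Theorem~2.7]{BEHT}. For $\eta=0$ and $\tau<0$, $\tau\neq-2$, there are eigenvalues if the ends of $\Sigma$ enclose a small angle~\cite{FHL24,BEHT}. By recent work of Holzmann, Lotoreichik and Vogel~\cite{HLV26}, the same is true if $\Sigma$ bounds a convex set and $|\tau|$ is small or large. To our knowledge, neither existence nor absence of eigenvalues has been shown for an electrostatic shell on any bent curve.

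Here we decide the question of universality in the whole noncritical range in which the electrostatic part dominates, that is, for $d:=\eta^2-\tau^2>0$, $d\neq4$. The answer involves the Kerzman--Stein operator $A=C-C^*$, where $C$ is the Cauchy singular integral on $\Sigma$; see~\cite{KS78}. If $\Sigma$ is not a line and
\begin{align}\label{eq:k}
 \|A\|<k:=\frac{|4-d|}{4\sqrt d},
\end{align}
then $D$ has a discrete eigenvalue for every $m>0$. On the other hand, for every coupling in this range and every mass there are bent curves without discrete spectrum for which $\|A\|$ is as close to $k$ as we please. Hence the theorem of Exner and Ichinose does not carry over to electrostatic shells, however weak they are, and the constant in~\eqref{eq:k} is optimal. The range $|\tau|\geq|\eta|$ is not treated.

The method comes from the work of Exner and Rohleder~\cite[Theorem~4.2]{ER16} on generalized interactions, which builds on~\cite{BEL14}. They compare a combination of $\delta$ and $\delta'$ with a pure $\delta$-interaction by testing on functions without a jump, if necessary after changing the sign on one side of $\Sigma$, and then apply the min-max principle. The upper component of an eigenfunction of~\eqref{eq:formal} obeys an energy dependent interface condition of a similar mixed type, and both steps can be adapted. The change of sign turns $d>4$ into $d<4$. Suppressing the jump leads to a $\delta$-interaction with exactly the right threshold. Since $D$ is not semibounded, the resulting inequality also counts eigenvalues which have crossed the gap and left it at the opposite edge. Condition~\eqref{eq:k} excludes such a crossing, and our counterexamples are found just after one has taken place. We work with the Birman--Schwinger operator. For compact shells in $\R^3$, its monotonicity and the relevance of the norm of the massless singular integral are known from Arrizabalaga, Mas and Vega~\cite{AMV15,AMV16}.

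The paper is arranged as follows. Section~2 introduces the operator and derives a formula for the number of its eigenvalues. Section~3 contains the comparison with the $\delta$-interaction and the existence result, Theorem~\ref{thm:existence}. In Section~4 we count the eigenvalues for a locally deformed line and a small mass, and we construct the curves without bound states in Theorem~\ref{thm:absence}. An asymptotic expansion needed there is proved in the appendix.

\section{Shell interactions and boundary integral operators}

In this section we define $D$ and reduce its eigenvalue problem to the curve. We identify $\R^2$ with $\C$, take inner products linear in the first entry, and write $B[u]=(Bu,u)$ for a bounded selfadjoint operator $B$. The letter $c$ denotes positive constants which may change from line to line.

\begin{assumption}\label{as:main}
Let $\Sigma=\gamma(\R)$, where $\gamma:\R\to\C$ is $C^\infty$-smooth, $|\gamma'|=1$, $\gamma''=0$ outside some interval $[-L,L]$, and $|\gamma(s)-\gamma(t)|\geq c_0|s-t|$ with some $c_0>0$. Let $m>0$, and let $\eta,\tau\in\R$ be such that $d=\eta^2-\tau^2\in(0,\infty)\setminus\{4\}$.
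\end{assumption}

These are the curves considered in~\cite{BEHT}. Denote the two components of $\R^2\setminus\Sigma$ by $\Omega_{\rm i}$ and $\Omega_{\rm e}$, and the outer unit normal of $\Omega_{\rm i}$ by $\nu$. The operator $D$ acts as $-i\sigma\cdot\nabla+m\sigma_3$ on both components, with the usual Pauli matrices. Its domain consists of all $f_{\rm i}\oplus f_{\rm e}\in H^1(\Omega_{\rm i};\C^2)\oplus H^1(\Omega_{\rm e};\C^2)$ such that
\begin{align}\label{eq:interface}
 -i(\sigma\cdot\nu)(f_{\rm i}-f_{\rm e})=\tfrac12P(f_{\rm i}+f_{\rm e})\quad\text{on }\Sigma,\qquad P=\eta+\tau\sigma_3.
\end{align}
It is selfadjoint by~\cite[Theorem~2.3]{BEHT}. We denote by $N(D)$ the number of its discrete eigenvalues; eigenvalues are always counted with multiplicities.

\begin{lemma}\label{lem:flip}
The numbers $N(D)$ and $k$ do not change if $(\eta,\tau)$ is replaced by $(-4\eta/d,-4\tau/d)$ or by $(-\eta,\tau)$.
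\end{lemma}

\begin{proof}
The unitary map $f_{\rm i}\oplus f_{\rm e}\mapsto f_{\rm i}\oplus-f_{\rm e}$ exchanges the sum and the difference in~\eqref{eq:interface}. It therefore replaces $P$ by $-4(\sigma\cdot\nu)P^{-1}(\sigma\cdot\nu)=-4P/d$. Then $d$ becomes $16/d$, which preserves $k$. The antiunitary map $f\mapsto\sigma_1\overline f$ transforms $D$ into the negative of the operator with couplings $(-\eta,\tau)$.
\end{proof}

By these well-known symmetries \emph{we may and do assume from now on that} $\eta<0$ and $d<4$. Then
\begin{align*}
 P=\diag(-a,-b),\qquad a,b>0,\qquad ab=d<4,
\end{align*}
and the description of the essential spectrum in~\cite[Theorem~2.3]{BEHT} becomes
\begin{align*}
 \sigma_{\rm ess}(D)=(-\infty,-m]\cup[E_+,\infty),\qquad E_+=m\,\frac{4-a^2}{4+a^2}.
\end{align*}
For $E\in(-m,m)$ we put $\kappa=\sqrt{m^2-E^2}$. Note that $a(m+E)\leq2\kappa$ for $E\leq E_+$, with equality only at $E_+$.

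We identify $L^2(\Sigma)$ with $L^2(\R)$. The Cauchy operator
\begin{align*}
 (Cu)(s)=\frac{i}{2\pi}\pv\int_\R\frac{u(t)\gamma'(t)}{\gamma(s)-\gamma(t)}\,dt
\end{align*}
is bounded, see e.g.~\cite{CMM82}, and $C^2=\frac14$ by the Plemelj formulae. Hence $X=4CC^*$ has the inverse $4C^*C$, and $A=C-C^*$ satisfies $4A^*A=X+X^{-1}-2$. This yields the known relation
\begin{align}\label{eq:norms}
 \|A\|=\|C\|-\frac{1}{4\|C\|};
\end{align}
cf.~\cite{FKS96}. In particular, \eqref{eq:k} is equivalent to $d\|C\|^2<1$.

Let $K_0,K_1$ be the modified Bessel functions and $g(x)=xK_1(x)$. We denote by $S_\kappa\geq0$ the operator with kernel $\frac1{2\pi}K_0(\kappa|\gamma(s)-\gamma(t)|)$, and by $C_\kappa$ the operator whose kernel is that of $C$ multiplied by $g(\kappa|\gamma(s)-\gamma(t)|)$. The function $g(\kappa|x|)$ on $\R^2$ is the Fourier transform of the probability density $\pi^{-1}\kappa^2(|p|^2+\kappa^2)^{-2}$. So $C_\kappa$ is an average of operators unitarily equivalent to $C$. Together with the Schur test this gives
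\begin{align}\label{eq:bounds}
 \|C_\kappa\|\leq\|C\|,\qquad\|S_\kappa\|\leq(2c_0\kappa)^{-1}.
\end{align}
Our main object is the bounded selfadjoint operator
\begin{align}\label{eq:Theta}
 \Theta(E)=\begin{pmatrix}(m+E)S_\kappa-\frac1a&C_\kappa\\ C_\kappa^*&-(m-E)\overline{\gamma'}S_\kappa\gamma'-\frac1b\end{pmatrix}
\end{align}
in $L^2(\R;\C^2)$. We write $\Theta^0(E)$ for this operator in the case $\gamma(s)=s$, and we set $V(E)=\Theta(E)-\Theta^0(E)$.

\begin{lemma}\label{lem:flat}
The following assertions hold, with constants that do not depend on $m$ as long as $E/m$ is fixed.
\begin{enumerate}
 \item[(i)] If $E\in(-m,E_+)$ then $\Theta^0(E)\leq-c$. The Fourier symbol of $-\Theta^0(E_+)$ lies between two positive multiples of $\diag\big(p^2/(p^2+m^2),1\big)$.
 \item[(ii)] For $E\in(-m,m)$ the kernel of $V(E)$ is $O(e^{-cm|s-t|})$ and vanishes if $s,t>L$ or $s,t<-L$. In particular, $V(E)$ is a Hilbert--Schmidt operator and $\|V(E)\|\lesssim1/m$.
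\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $\omega=\sqrt{p^2+\kappa^2}$ the symbol of $\Theta^0(E)$ is
\begin{align}\label{eq:symbol}
 \begin{pmatrix}\frac{m+E}{2\omega}-\frac1a&\frac p{2\omega}\\[2pt] \frac p{2\omega}&-\frac{m-E}{2\omega}-\frac1b\end{pmatrix}.
\end{align}
It depends only on $p/m$ and $E/m$, it is bounded in $p$, and its last entry is at most $-1/b$. Its determinant is an affine function of $\kappa/\omega$, namely
\begin{align*}
 \Big(1-\frac\kappa\omega\Big)\Big(\frac1d-\frac14\Big)+\frac\kappa\omega\Big(\frac1a-\frac{m+E}{2\kappa}\Big)\Big(\frac1b+\frac{m-E}{2\kappa}\Big).
\end{align*}
For $E<E_+$ this has a positive lower bound. For $E=E_+$ the second summand vanishes and the first entry of~\eqref{eq:symbol} equals $-(1-\kappa/\omega)/a$. The determinant is then comparable to the product of the diagonal entries. As $1-\kappa/\omega\asymp p^2/(p^2+m^2)$, assertion~(i) follows.

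(ii) Put $r=|s-t|$ and $Q=(\gamma(s)-\gamma(t))/(s-t)$, so that $c_0\leq|Q|\leq1$. The functions $g(x)=-xK_0'(x)$, $xg'(x)$ and $xK_0(x)$ are $O(e^{-x/2})$ on $(0,\infty)$. Hence
\begin{align}\label{eq:bessel}
 |K_0(\kappa r|Q|)-K_0(\kappa r)|+|g(\kappa r|Q|)-g(\kappa r)|\lesssim(1-|Q|)e^{-c\kappa r}.
\end{align}
Since $1-|Q|\leq|\gamma'(t)-Q|$, the entries of the kernel satisfy
\begin{align}\label{eq:entries}
\begin{split}
 |V_{11}|&\lesssim m(1-|Q|)e^{-c\kappa r},\qquad |V_{12}|\lesssim r^{-1}|\gamma'(t)-Q|\,e^{-c\kappa r},\\
 |V_{22}|&\lesssim m(1-|Q|)e^{-c\kappa r}+m|\gamma'(s)-\gamma'(t)|K_0(\kappa r).
\end{split}
\end{align}
Now $|\gamma'(t)-Q|+|\gamma'(s)-\gamma'(t)|\lesssim r$ gives the pointwise bound, and the Schur test gives the norm bound. If $s$ and $t$ belong to the same end then $Q=\gamma'(s)=\gamma'(t)$ and the kernel vanishes.
\end{proof}

By Lemma~\ref{lem:flat} we have $\sup\sigma_{\rm ess}(\Theta(E))<0$ for $E\in(-m,E_+)$. Thus the number $n(E)$ of positive eigenvalues of $\Theta(E)$ is finite.

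\begin{proposition}\label{prop:count}
The function $n$ is nondecreasing on $(-m,E_+)$. Let $n_-$ and $n_+$ be its limits at $-m$ and $E_+$. Then $D$ has exactly $n(E)-n_-$ eigenvalues in $(-m,E)$, and hence
\begin{align*}
 N(D)=n_+-n_-.
\end{align*}
Moreover, $n_+$ is the supremum of the dimensions of subspaces on which $\Theta(E_+)$ is positive definite.
\end{proposition}

\begin{proof}
The resolvent of the free Dirac operator $D_0$ at $E\in(-m,m)$ has the convolution kernel
\begin{align*}
 G_E(x)=\frac{i}{2\pi}\frac{\sigma\cdot x}{|x|^2}\,g(\kappa|x|)+\frac1{2\pi}K_0(\kappa|x|)(E+m\sigma_3).
\end{align*}
We use the standard properties of the layer potential $\cG_E\rho=G_E*(\rho\,\delta_\Sigma)$; cf.~\cite{AMV15} and~\cite[Section~3]{BEHT}. It is bounded and injective from $L^2(\Sigma;\C^2)$ to $L^2(\R^2;\C^2)$, and $\cG_E^*$ is $(D_0-E)^{-1}$ followed by the trace on $\Sigma$. The mean of the two boundary values of $\cG_E\rho$ is $\cC_E\rho$, where $\cC_E$ is the principal value operator with kernel $G_E(x-y)$. The unitary substitution $\rho=(\phi,\gamma'\xi)$ transforms $P^{-1}+\cC_E$ into $\Theta(E)$.

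Let $f\in\dom D$ and $\rho_f=-\frac12P(f_{\rm i}+f_{\rm e})|_\Sigma$. By~\eqref{eq:interface},
\begin{align*}
 f=(D_0-E)^{-1}(D-E)f+\cG_E\rho_f,
\end{align*}
and taking mean boundary values we get $\cG_E^*(D-E)f=-(P^{-1}+\cC_E)\rho_f$. So each $f\in\ker(D-E)$ has the form $\cG_E\rho$ with $\rho\in\ker(P^{-1}+\cC_E)$. Conversely, for such $\rho$ the function $\cG_E\rho$ is orthogonal to $\ran(D-E)$. Therefore
\begin{align*}
 \dim\ker(D-E)=\dim\ker\Theta(E).
\end{align*}
The resolvent identity gives $\frac{d}{dE}\cC_E=\cG_E^*\cG_E$ in norm. Thus $\Theta$ is norm continuous on $(-m,m)$, and $\Theta(E)[\Phi]$ is strictly increasing in $E$ for each $\Phi\neq0$. The $j$-th largest min-max value of $\Theta(E)$ is then continuous and nondecreasing. If it vanishes at some $E<E_+$, it is an eigenvalue there and is positive for all larger $E$. All assertions follow.
\end{proof}

\section{Operator inequalities and existence of bound states}

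In this section we compare $D$ with the Schr\"odinger operator $H_\alpha$, $\alpha>0$, given by the form $\|\nabla u\|^2-\alpha\|u|_\Sigma\|^2$ on $H^1(\R^2)$. We need two facts about it. First, $\sigma_{\rm ess}(H_\alpha)=[-\alpha^2/4,\infty)$, and the number $N(H_\alpha)$ of eigenvalues below $-\alpha^2/4$ is positive unless $\Sigma$ is a line~\cite{EI01}. Second, for $\kappa>\alpha/2$ the number of eigenvalues of $H_\alpha$ below $-\kappa^2$ equals the number of eigenvalues of $\alpha S_\kappa$ above $1$; this is the Birman--Schwinger principle~\cite{BEKS94}.

For the layer potential with density $(\phi,\gamma'\xi)$, the jump of the upper component across $\Sigma$ is $\pm\xi$. Testing on functions without a jump, as in~\cite{ER16}, therefore means setting $\xi=0$.

\begin{theorem}\label{thm:existence}
Let Assumption~\ref{as:main} be satisfied. There exists $m_0=m_0(\Sigma,\eta,\tau)$ such that the following assertions hold whenever $\|A\|<k$ or $m\geq m_0$.
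\begin{enumerate}
 \item[(i)] For each $E\in(-m,E_+)$ the operator $D$ has at least as many eigenvalues in $(-m,E)$ as $H_{a(m+E)}$ has below $E^2-m^2$.
 \item[(ii)] $N(D)\geq N(H_\alpha)$ with $\alpha=a(m+E_+)$. In particular, $N(D)>0$ unless $\Sigma$ is a line.
\end{enumerate}
\end{theorem}

\begin{proof}
From~\eqref{eq:Theta} we read off
\begin{align*}
 \sup_\xi\,\Theta(E)[(\phi,\xi)]\geq\Theta(E)[(\phi,0)]=\tfrac1a\big(a(m+E)S_\kappa-1\big)[\phi].
\end{align*}
By the min-max principle, $n(E)$ is at least the number of eigenvalues of $H_{a(m+E)}$ below $-\kappa^2$. The min-max values of $H_\alpha$ are continuous in $\alpha$, and $2\kappa=a(m+E)$ at $E=E_+$. Letting $E\uparrow E_+$ we thus obtain
\begin{align}\label{eq:universal}
 n_+\geq N(H_\alpha).
\end{align}
By Proposition~\ref{prop:count} it remains to show that $n_-=0$.

Let $\|A\|<k$, that is, $ab\|C\|^2<1$. By~\eqref{eq:bounds},
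\begin{align*}
 \Theta(E)[(\phi,\xi)]\leq\Big(\frac{m+E}{2c_0\kappa}-\frac1a\Big)\|\phi\|^2+2\|C\|\,\|\phi\|\,\|\xi\|-\frac1b\|\xi\|^2.
\end{align*}
Since $(m+E)/\kappa\to0$ as $E\downarrow-m$, the right-hand side is negative definite for $E$ near $-m$. For the case of a large mass fix $E/m\in(-1,E_+/m)$. Then Lemma~\ref{lem:flat} gives $\Theta(E)\leq-c+O(1/m)$, so $n(E)=0$ for large $m$.
\end{proof}

Condition~\eqref{eq:k} can be checked by means of the total curvature.

\begin{corollary}\label{cor:curvature}
Let Assumption~\ref{as:main} be satisfied and let $\theta=\int_\R|\gamma''|\,ds$. If $0<\theta<\pi$ and $\theta<2k\cos(\theta/2)$, then $N(D)>0$ for every $m>0$.
\end{corollary}

\begin{proof}
With $Q$ as above, the kernel of $A$ is
\begin{align}\label{eq:KS}
 A(s,t)=\frac{i}{2\pi(s-t)}\bigg(\frac{\gamma'(t)}{Q}-\frac{\overline{\gamma'(s)}}{\overline Q}\bigg).
\end{align}
The values of $\gamma'$ between $s$ and $t$ fill an arc of length at most $\theta$, and $Q$ is their mean. Hence $|Q|\geq\cos(\theta/2)$, and $Q/|Q|$ is one of these values. It follows that
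\begin{align*}
 |A(s,t)|\leq\frac1{2\pi\cos(\theta/2)}\int_\R|\gamma''(x)|\,\frac{\mathbf 1_{\{(s-x)(t-x)<0\}}}{|s-t|}\,dx.
\end{align*}
For fixed $x$ the last fraction is the kernel of an operator of norm $\pi$, by Hilbert's inequality. Thus $\|A\|\leq\theta/(2\cos(\theta/2))<k$.
\end{proof}

\begin{example}
Let $\tau=0$, so that $k=|1/\eta-\eta/4|$, and let $\Sigma$ be any smooth convex rounding of a right angle. Then $\theta=\pi/2$. Corollary~\ref{cor:curvature} yields a bound state for all masses if $0<|\eta|\leq3/4$ or $|\eta|\geq16/3$.
\end{example}

\section{Absence of bound states}

In this section we show that the hypothesis of Theorem~\ref{thm:existence} cannot be dropped. We call $\Sigma$ a \emph{local deformation of the line} if it is not straight and $\gamma(s)=s+c_\pm$ for $\pm s\geq L$, with real constants $c_\pm$. For such a curve we set
\begin{align*}
 v=1-\overline{\gamma'}\in C_0^\infty(\R),\qquad\ell=c_--c_+=\int_\R(1-\Real\gamma')\,ds=\tfrac12\|v\|^2>0.
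\end{align*}
Note that $N(D)$ and $\|A\|$ do not change if $(\Sigma,m)$ is replaced by $(\lambda\Sigma,m/\lambda)$, $\lambda>0$. A small mass thus has the same effect as a small size of the deformation.

\subsection{The case of a fixed curve and a small mass}

The massless counterpart of~\eqref{eq:Theta} is
\begin{align*}
 T=\begin{pmatrix}-\frac1a&C\\ C^*&-\frac1b\end{pmatrix}.
\end{align*}
Let $T^0$ be this operator for the line, and let $W=T-T^0$. On the line $C$ has the symbol $\frac12\operatorname{sgn}p$, so $T^0\leq-c$ because $d<4$.

At $E=E_+$ the symbol~\eqref{eq:symbol} degenerates at $p=0$. As usual in one-dimensional weak coupling problems, cf.~\cite{S76}, the constant mode has to be split off. For $\Phi=(\phi,\xi)\in L^2(\R;\C^2)$ let $\phi^\flat$ be the part of $\phi$ with frequencies $|p|<m$, and put
\begin{align}\label{eq:split}
\begin{split}
 \beta&=\phi^\flat(0),\qquad\Psi=(\phi-\phi^\flat,\xi),\\
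 \|\Phi\|_m^2&=|\beta|^2+m^{-2}\|(\phi^\flat)'\|^2+\|\Psi\|^2.
\end{split}
\end{align}
By Lemma~\ref{lem:flat}~(i) we have, uniformly in $m$,
\begin{align}\label{eq:energy}
 -\Theta^0(E_+)[\Phi]\asymp\|\Phi\|_m^2-|\beta|^2.
\end{align}

\begin{proposition}\label{prop:expansion}
Let $\Sigma$ be a local deformation of the line and let $y=(0,C^*v)$. Then $W$ is a Hilbert--Schmidt operator and the following assertions hold as $m\to0$.
\begin{enumerate}
 \item[(i)] If $E/m\in(-1,1)$ is fixed then $V(E)\to W$ in Hilbert--Schmidt norm.
 \item[(ii)] Uniformly in $\Phi\in L^2(\R;\C^2)$,
 \begin{align*}
  V(E_+)[\Phi]=W[\Psi]+2\Real(\Psi,\beta y)+\frac\ell a|\beta|^2+o(1)\|\Phi\|_m^2.
 \end{align*}
\end{enumerate}
\end{proposition}

The proof consists of kernel estimates and is given in Appendix~\ref{appendix}. The proposition implies that $A$ and $CC^*-\frac14=-CA$ are compact. Hence
\begin{align}\label{eq:F}
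 F_\Sigma(d)=\big((1-dCC^*)^{-1}v,v\big)-\tfrac12\|v\|^2
\end{align}
is defined for all $d\in(0,4)$ outside a set which can accumulate only at $4$. The sign of this number decides whether there is a bound state.

\begin{theorem}\label{thm:small}
Let $\Sigma$ be a local deformation of the line and assume that $1/d\notin\sigma(CC^*)$. Then the following assertions hold for each sufficiently small $m>0$.
\begin{enumerate}
 \item[(i)] If $F_\Sigma(d)<0$ then $N(D)=0$. This remains true for every curve whose curvature is supported in $[-L,L]$ and is uniformly close enough to that of $\Sigma$, depending on $m$.
 \item[(ii)] If $F_\Sigma(d)>0$ then $N(D)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $T=T^0+W$ is invertible, and its positive spectral subspace $\cP$ has a finite dimension $n_0$. The lower right entry of $T^{-1}$ is $-b(1-dC^*C)^{-1}$. Therefore
\begin{align*}
 \frac\ell a-T^{-1}[y]=\frac{\|v\|^2}{2a}+b\big(CC^*(1-dCC^*)^{-1}v,v\big)=\frac{F_\Sigma(d)}a.
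\end{align*}
Completing the square, we obtain on $\C\oplus L^2(\R;\C^2)$
\begin{align}\label{eq:limitform}
\begin{split}
 \mathfrak t[\beta,\Psi]&:=T[\Psi]+2\Real(\Psi,\beta y)+\frac\ell a|\beta|^2\\
 &\phantom{:}=T[\Psi+\beta T^{-1}y]+\frac{F_\Sigma(d)}a|\beta|^2.
\end{split}
\end{align}

We show first that $n_-\geq n_0$ for small $m$, whatever the sign of $F_\Sigma(d)$. The functions $\xi\in C_0^\infty(\R)$ with $\int\gamma'\xi\,ds=0$ are dense in $L^2(\R)$. So $T$ is positive definite on some $n_0$-dimensional space $\cM$ of pairs $(\phi,\xi)\in C_0^\infty(\R;\C^2)$ with $\int\gamma'\xi\,ds=0$. For all $E\in(-m,m)$ we have $\kappa\leq m$ and
\begin{align}\label{eq:lower}
 \Theta(E)[(\phi,\xi)]\geq T[(\phi,\xi)]+2\Real\big((C_\kappa-C)\xi,\phi\big)-2mS_\kappa[\gamma'\xi].
\end{align}
On the unit sphere of $\cM$ the second term tends to zero with $\kappa$. Moreover, $S_\kappa[\gamma'\xi]$ is bounded there for $\kappa\leq1$, because $\gamma'\xi$ has mean zero and $K_0(\kappa x)+\log\kappa=O(1+|\log x|)$ for bounded $x$. Thus, for small $m$, the right-hand side of~\eqref{eq:lower} is positive definite on $\cM$, uniformly in $E$.

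(i) Let $\cL$ be the set of all $(\beta,\Psi)$ with $\Psi+\beta T^{-1}y\perp\cP$. It is a closed subspace of codimension $n_0$, and $\mathfrak t<0$ on $\cL\setminus\{0\}$ by~\eqref{eq:limitform}. We claim that there is $\delta>0$ such that for small $m$
\begin{align}\label{eq:claim}
 \Theta(E_+)[\Phi]\leq-\delta\|\Phi\|_m^2\quad\text{whenever }(\beta,\Psi)\in\cL,
\end{align}
with $\beta,\Psi$ as in~\eqref{eq:split}. Otherwise there are $m_j\to0$ and $\Phi_j$ such that $\|\Phi_j\|_{m_j}=1$, $(\beta_j,\Psi_j)\in\cL$ and $\liminf\Theta(E_+)[\Phi_j]\geq0$. We may assume that $(\beta_j,\Psi_j)$ converges weakly to some $(\beta,\Psi)\in\cL$.

The symbol~\eqref{eq:symbol} is nonpositive. On each set $\{|p|>p_0\}$, $p_0>0$, it converges uniformly to the symbol of $T^0$, and there the Fourier transforms of $\Phi_j$ and $\Psi_j$ agree for large $j$. Using weak semicontinuity and then letting $p_0\to0$, we get
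\begin{align}\label{eq:semicont}
 \limsup_{j\to\infty}\Theta^0(E_+)[\Phi_j]\leq T^0[\Psi].
\end{align}
Since $W$ is compact, Proposition~\ref{prop:expansion}~(ii) gives $V(E_+)[\Phi_j]\to\mathfrak t[\beta,\Psi]-T^0[\Psi]$. Hence $\mathfrak t[\beta,\Psi]\geq0$, which forces $(\beta,\Psi)=0$. But then $V(E_+)[\Phi_j]\to0$ and $\beta_j\to0$, so that $\limsup\Theta(E_+)[\Phi_j]<0$ by~\eqref{eq:energy}. This contradiction proves~\eqref{eq:claim}. As~\eqref{eq:claim} imposes $n_0$ linear conditions on $\Phi$, Proposition~\ref{prop:count} yields $n_+\leq n_0\leq n_-$, that is, $N(D)=0$.

Now fix such an $m$. Let $\widetilde\gamma$ run through curves whose curvatures are supported in $[-L,L]$ and converge uniformly to that of $\gamma$. After rigid motions $\widetilde\gamma'\to\gamma'$ uniformly, so Assumption~\ref{as:main} eventually holds with $c_0/2$. The kernels of $\widetilde V(E_+)$ converge to that of $V(E_+)$ off the diagonal. By Lemma~\ref{lem:flat}~(ii) they are uniformly $O(e^{-c(|s|+|t|)})$. Since $|\phi^\flat(s)|\leq(1+m|s|^{1/2})\|\Phi\|_m$, dominated convergence shows that~\eqref{eq:claim} persists with $\delta/2$.

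In~\eqref{eq:lower} we replace $\xi$ by $\gamma'\xi/\widetilde\gamma'$. The kernel of $\widetilde C_\kappa-C_\kappa$ is bounded by~\eqref{eq:entries} and tends to zero off the diagonal, both uniformly in $\kappa\in(0,m]$. The kernel of $\widetilde S_\kappa-S_\kappa$ is bounded by $\big|\log|\widetilde Q/Q|\big|$, since $g\leq1$. So the right-hand side of~\eqref{eq:lower} stays positive definite on a space of dimension $n_0$, uniformly in $E$. Again $n_+\leq n_0\leq n_-$.

(ii) The proof of~\eqref{eq:claim} applies to $\cL\cap\{\beta=0\}$ and gives $n_+\leq n_0+1$. On the other hand, $\mathfrak t$ is now positive definite on a space of dimension $n_0+1$. By density we may assume that for $(\beta,\Psi)$ in this space the Fourier transform of $\Psi$ vanishes near $0$. Choose a Schwartz function $\chi$ with $\chi(0)=1$ and compactly supported Fourier transform, and set $\Phi=\Psi+(\beta\chi(m^3\,\cdot),0)$. Then $\Theta(E_+)[\Phi]\to\mathfrak t[\beta,\Psi]$ by~\eqref{eq:symbol}, \eqref{eq:energy} and Proposition~\ref{prop:expansion}~(ii). Hence $n_+=n_0+1$ for small $m$.

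Finally, fix $E/m\in(-1,E_+/m)$ and suppose that $n(E)>n_0$ along a sequence $m_j\to0$. Then there are unit vectors $\Phi_j\perp\cP$ with $\Theta(E)[\Phi_j]>0$, and we may assume that they have a weak limit $\Psi\perp\cP$. The argument for~\eqref{eq:semicont} and Proposition~\ref{prop:expansion}~(i) give $T[\Psi]\geq0$, so $\Psi=0$. Thus $V(E)[\Phi_j]\to0$, which contradicts $\Theta^0(E)\leq-c$. Hence $n_-=n_0$ and $N(D)=1$.
\end{proof}

It turns out that no local deformation binds for all values of the parameters.

\begin{corollary}\label{cor:every}
For every local deformation $\Sigma$ of the line there is a nonempty open interval $I\subset(0,4)$ with the following property: if $\eta^2-\tau^2\in I$, then $N(D)=0$ for all sufficiently small $m$.
\end{corollary}

\begin{proof}
The antiunitary involution $Ju=\overline{\gamma'u}$ satisfies $C^*=-JCJ$ and $Jv=-v$. Hence $\|C^*v\|=\|Cv\|$, and from $C^2=\frac14$ we get
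\begin{align*}
 \|Av\|^2=2\|C^*v\|^2-\tfrac12\|v\|^2.
\end{align*}
By~\eqref{eq:KS}, $s\,(Av)(s)\to-\frac i{2\pi}\|v\|^2\neq0$ as $s\to\infty$. Thus $Av\neq0$ and $CC^*[v]>\frac14\|v\|^2$. So $CC^*$ has an isolated eigenvalue $\mu>\frac14$ whose eigenspace is not orthogonal to $v$. Then $F_\Sigma(d)\to-\infty$ as $d\downarrow1/\mu$, and Theorem~\ref{thm:small}~(i) applies.
\end{proof}

\subsection{The case of a prescribed coupling}

We now fix $d\in(0,4)$ and look for a curve with $F_\Sigma(d)<0$. The Cauchy operator is M\"obius invariant, cf.~\cite{B04}. We may therefore work with closed curves and decide at the end which point to send to infinity.

Let $z:\R/2\pi\mathbb Z\to\C$ be a smooth, positively oriented embedding with image $\Gamma$, and let
\begin{align*}
 (C_\Gamma u)(\zeta)=\frac i{2\pi}\pv\int_\Gamma\frac{u(w)\,dw}{\zeta-w}.
\end{align*}
Again $C_\Gamma^2=\frac14$. The unitary map $u\mapsto(z')^{1/2}\,u\circ z$ transforms $C_\Gamma$ into the operator $C_z$ in $L^2(0,2\pi)$ with kernel
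\begin{align}\label{eq:Cz}
 \frac i{2\pi}\,\frac{z'(s)^{1/2}z'(t)^{1/2}}{z(s)-z(t)}=\frac{i}{4\pi\sin\frac{s-t}2}+R_z(s,t).
\end{align}
The first term on the right belongs to the circle and defines a selfadjoint operator of norm $\frac12$. By Taylor's formula $R_z$ is continuous, and $z\mapsto R_z$ is continuous from the $C^2$-norm to the supremum norm. Hence $A_z=C_z-C_z^*$ has a continuous kernel.

For $t_0\in(0,2\pi)$ we define $F(z,t_0)$ by the right-hand side of~\eqref{eq:F}, with $C_z$ in place of $C$ and $A_z(\cdot,t_0)$ in place of $v$. This number is $C^2$-continuous in $z$ as long as $1/d\notin\sigma(C_zC_z^*)$.

\begin{lemma}\label{lem:moebius}
Suppose that $\Gamma$ is not a circle, but coincides with a circle or a line near $q=z(t_0)$. Then a M\"obius transformation maps $\Gamma\setminus\{q\}$ onto a local deformation $\Sigma$ of the line whose Cauchy operator is unitarily equivalent to $C_z$. If $1/d\notin\sigma(C_zC_z^*)$, then $F_\Sigma(d)$ is a positive multiple of $F(z,t_0)$.
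\end{lemma}

\begin{proof}
Let $e$ be the unit tangent of $\Gamma$ and choose $\lambda$ with $\lambda^2=e(q)$. The map $M(\zeta)=\zeta_0-\lambda^2/(\zeta-q)$ sends the circle or line in question to a line. The unit tangent of $\Sigma=M(\Gamma\setminus\{q\})$ at $M(\zeta)$ is
\begin{align*}
 e(\zeta)\,e(q)\,\frac{\overline\zeta-\overline q}{\zeta-q},
\end{align*}
which tends to $1$ as $\zeta\to q$. So for a suitable $\zeta_0$ the image line is the positively oriented real axis.

The map $(Uu)(\zeta)=\lambda(\zeta-q)^{-1}u(M(\zeta))$ is unitary from $L^2(\Sigma)$ to $L^2(\Gamma)$. The identity $M(\zeta)-M(w)=\lambda^2(\zeta-w)(\zeta-q)^{-1}(w-q)^{-1}$ shows that $UC=C_\Gamma U$. Finally,
\begin{align*}
 (Uv)(\zeta)=\overline\lambda\,\bigg(\frac{e(q)}{\zeta-q}-\frac{\overline{e(\zeta)}}{\overline\zeta-\overline q}\bigg),
\end{align*}
and this is a nonzero constant times the kernel of $C_\Gamma-C_\Gamma^*$ at $(\zeta,q)$.
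\end{proof}

To make $F$ negative we shall push the largest eigenvalue of $C_zC_z^*$ slightly above $1/d$. If it is multiple, all its branches have to move upwards. The next lemma achieves this by using that~\eqref{eq:Cz} is holomorphic in $z$.

\begin{lemma}\label{lem:push}
Suppose that $\|C_z\|^2=1/d$ and let $\cE=\ker(C_z^*C_z-1/d)$. Then there is a rational function $h$ without poles on $\Gamma$ such that $z_\delta=z+\delta\,h\circ z$ satisfies
\begin{align*}
 \|C_{z_\delta}u\|^2>\tfrac1d\|u\|^2,\qquad u\in\cE\setminus\{0\},
\end{align*}
for all sufficiently small $\delta>0$.
\end{lemma}

\begin{proof}
Since $C_z^*C_z-\frac14$ is compact, $\cE$ has a finite dimension $\mu\geq1$. For any $h$ as in the statement, \eqref{eq:Cz} gives an expansion in operator norm,
\begin{align*}
 C_{z_\delta}=C_z+\delta B_1(h)+\delta^2B_2(h)+O(\delta^3).
\end{align*}
Here $B_1$ is complex linear and $B_2$ is a complex homogeneous quadratic expression in $h$. We regard these operators as acting in $L^2(\Gamma)$. The kernel of $B_1(h)$ with respect to $dw$ is
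\begin{align*}
 \frac i{2\pi(\zeta-w)}\bigg(\frac{h'(\zeta)+h'(w)}2-\frac{h(\zeta)-h(w)}{\zeta-w}\bigg).
\end{align*}
For $h(\zeta)=(\zeta-x)^{-1}$, $x\notin\Gamma$, we obtain
\begin{align}\label{eq:ranktwo}
 (B_1(h)u)(\zeta)=\frac i{4\pi}\bigg(\frac{\check u(x)}{(\zeta-x)^2}-\frac{\check u'(x)}{\zeta-x}\bigg),\qquad\check u(x)=\int_\Gamma\frac{u(w)\,dw}{w-x}.
\end{align}
By the Plemelj formulae, $\check u$ vanishes on a dense subset of $\C\setminus\Gamma$ only if $u=0$. Hence there are pairwise disjoint finite sets $Z_1,\dots,Z_{2\mu^2+1}\subset\C\setminus\Gamma$ such that each map $\cE\ni u\mapsto\check u|_{Z_j}$ is injective. Put
\begin{align*}
 h(\zeta)=\sum_{j=1}^{2\mu^2+1}\lambda_j\sum_{x\in Z_j}\frac1{\zeta-x},\qquad\lambda_j\in\C.
\end{align*}
If not all $\lambda_j$ vanish, then $B_1(h)$ is injective on $\cE$. Indeed, for $u\in\cE\setminus\{0\}$ the rational function $B_1(h)u$ has a double pole by~\eqref{eq:ranktwo}.

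The conditions
\begin{align*}
 (B_1(h)u_1,C_zu_2)=(B_2(h)u_1,C_zu_2)=0,\qquad u_1,u_2\in\cE,
\end{align*}
amount to $2\mu^2$ homogeneous polynomial equations in the $2\mu^2+1$ complex unknowns $\lambda_j$. They therefore have a nontrivial solution. For the corresponding $h$,
\begin{align*}
 \|C_{z_\delta}u\|^2=\tfrac1d\|u\|^2+\delta^2\|B_1(h)u\|^2+O(\delta^3)\|u\|^2,\qquad u\in\cE,
\end{align*}
which implies the assertion.
\end{proof}

We can now show that geometric binding fails at every coupling, and that the constant in~\eqref{eq:k} cannot be increased.

\begin{theorem}\label{thm:absence}
Let $m>0$ and $\eps>0$, and let $\eta,\tau\in\R$ satisfy $|\tau|<|\eta|$ and $\eta^2-\tau^2\neq4$. Then there is a local deformation $\Sigma$ of the line such that
\begin{align*}
 \|A\|<k+\eps\qquad\text{and}\qquad N(D)=0.
\end{align*}
There are also curves as in Assumption~\ref{as:main} with nonparallel ends and $N(D)=0$.
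\end{theorem}

\begin{proof}
By Lemma~\ref{lem:flip} we may keep the normalization $\eta<0$, $d<4$. We start with a closed curve for which $\|C_z\|^2=1/d$. Consider
\begin{align*}
 z(s)=\Big(1+\frac\vartheta{20}\sin js\Big)e^{is},\qquad\vartheta\in[0,1],\quad j\in\mathbb N.
\end{align*}
For $\vartheta=0$ we have $\|C_z\|^2=\frac14<\frac1d$. For $\vartheta=1$ let $\Gamma_+$ and $\Gamma_-$ be the arcs given by $|s|<\frac1{20}$ and $|s-\pi|<\frac1{20}$. They lie within distance $\frac1{10}$ of $1$ and $-1$, so $\Real(\zeta-w)^{-1}\geq\frac13$ for $\zeta\in\Gamma_+$, $w\in\Gamma_-$. Applying $C_\Gamma$ to $\overline e\,\mathbf 1_{\Gamma_-}$, with $e$ the unit tangent, we find
\begin{align*}
 \|C_z\|^2\geq(6\pi)^{-2}\,|\Gamma_+|\,|\Gamma_-|.
\end{align*}
The lengths $|\Gamma_\pm|$ tend to infinity with $j$. By continuity in $\vartheta$ we can thus fix $j$ and $\vartheta$ such that $\|C_z\|^2=1/d$.

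Let $u$ be an eigenfunction of $C_zC_z^*$ for the eigenvalue $1/d$. Since $-C_zA_zu=(\frac1d-\frac14)u$, the continuous function $A_zu$ is nonzero at some $t_0\in(0,2\pi)$. As $A_z^*=-A_z$, this means that
\begin{align}\label{eq:weight}
 \big(u,A_z(\cdot,t_0)\big)=-(A_zu)(t_0)\neq0.
\end{align}
Take $z_\delta$ from Lemma~\ref{lem:push} and let $\mu=\dim\cE$. The operators $C_{z_\delta}C_{z_\delta}^*$ and $C_{z_\delta}^*C_{z_\delta}$ are unitarily equivalent, because $C_{z_\delta}$ is invertible. By the lemma and the min-max principle their $\mu$ largest eigenvalues exceed $1/d$ for small $\delta>0$. As $\delta\to0$, these eigenvalues tend to $1/d$, while the rest of the spectrum stays away from $1/d$. The corresponding spectral projection of $C_{z_\delta}C_{z_\delta}^*$ converges to the projection onto $\ker(C_zC_z^*-1/d)$. Together with~\eqref{eq:weight} this gives
\begin{align*}
 F(z_\delta,t_0)\to-\infty\quad\text{and}\quad\|C_{z_\delta}\|^2\to1/d\qquad\text{as }\delta\downarrow0.
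\end{align*}

Fix a small $\delta$. Parametrize the osculating circle (or line) of $z_\delta$ at $t_0$ by a map $z^\circ$ which agrees with $z_\delta$ to second order at $t_0$. Let $\chi\in C_0^\infty(\R)$ be equal to $1$ near $0$. The curves
\begin{align*}
 z_\delta+\chi\big((\cdot-t_0)/\varrho\big)(z^\circ-z_\delta)
\end{align*}
converge to $z_\delta$ in $C^2$ as $\varrho\to0$. For small $\varrho$ they are embedded, have $F<0$, and satisfy the hypothesis of Lemma~\ref{lem:moebius}. We obtain a local deformation $\Sigma$ of the line with $F_\Sigma(d)<0$ and with $\|C\|^2$ as close to $1/d$ as we wish. By~\eqref{eq:norms} we can arrange $\|A\|<k+\eps$.

Theorem~\ref{thm:small}~(i) gives $N(D)=0$ for a small mass. Its second statement allows us to change the curvature slightly so that the ends are no longer parallel. In both cases a dilation brings the mass to the prescribed value.
\end{proof}

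\begin{remark}
Inequality~\eqref{eq:universal} holds without the hypothesis of Theorem~\ref{thm:existence}. Thus $N(D)+n_-\geq N(H_\alpha)\geq1$ for every curve other than a line, every coupling and every mass allowed by Assumption~\ref{as:main}. In this form the nonrelativistic theorem survives. For the curves of Theorem~\ref{thm:absence} the whole count is carried by $n_-$, the number of branches which have already left the gap through $-m$.
\end{remark}

\appendix

\section{Proof of Proposition~\ref{prop:expansion}}\label{appendix}

Let $m\leq\frac12$ and let $E/m$ be fixed, so that $\kappa\asymp m$. We use $r$ and $Q$ from the proof of Lemma~\ref{lem:flat} and put $R=1+|s|+|t|$. On the support of the kernel of $V(E)$ we have $R\asymp1+r$. Since $\gamma(s)-s$ is bounded, we also have $|Q-1|\lesssim1/R$ there.

We begin with the diagonal entries. By~\eqref{eq:entries},
\begin{align}\label{eq:V11}
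 |V_{11}(s,t)|\lesssim mR^{-1}e^{-cmR}.
\end{align}
The bound for $V_{22}$ contains the further term $mK_0(\kappa r)$, which is present only if $|s|\leq L$ or $|t|\leq L$. Hence the Hilbert--Schmidt norms of $V_{11}$ and $V_{22}$ are $O(m^{1/2})$.

For the off-diagonal entry we claim that
\begin{align}\label{eq:V12}
 V_{12}(s,t)=\frac i{2\pi}\,\big(\gamma'(t)-1\big)\,\frac{s\,g(\kappa|s|)}{1+s^2}+O\big(R^{-2}e^{-cmR}\big).
\end{align}
For bounded $R$ this follows from Lemma~\ref{lem:flat}~(ii). If $s$ and $t$ belong to the same end, both $V_{12}$ and the main term vanish. In the remaining region, \eqref{eq:bessel} and $|Q-1|\lesssim1/R$ give
\begin{align*}
 V_{12}(s,t)=\frac i{2\pi}\,\big(\gamma'(t)-1\big)\,\frac{g(\kappa r)}{s-t}+O\big(R^{-2}e^{-cmR}\big).
\end{align*}
Here the main term vanishes unless $|t|\leq L$, and for such $t$ it differs from that of~\eqref{eq:V12} by an admissible error.

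As $m\to0$, the kernel $V_{12}$ converges off the diagonal to the kernel $W_{12}$ of the upper right entry of $W$. By~\eqref{eq:V12} it is dominated by a multiple of $|v(t)|(1+|s|)^{-1}+R^{-2}\in L^2(\R^2)$. This shows that $W$ is a Hilbert--Schmidt operator and proves~(i).

For~(ii) let $E=E_+$ and $\|\Phi\|_m=1$. Then $\phi^\flat=\beta+\psi$ with $|\beta|\leq1$ and $|\psi(s)|\leq m|s|^{1/2}$. We have
\begin{align}\label{eq:four}
 V(E_+)[\Phi]=V(E_+)[\Psi]+2\Real(\xi,V_{12}^*\phi^\flat)+2\Real(V_{11}\phi^\flat,\phi-\phi^\flat)+V_{11}[\phi^\flat].
\end{align}
For fixed $m$ the kernels decay exponentially in $R$, so they may be applied to $\beta$ and $\psi$ separately. The first term in~\eqref{eq:four} equals $W[\Psi]+o(1)$ by~(i).

Let us turn to the second term. From~\eqref{eq:V12} we get
\begin{align*}
 |(V_{12}^*\psi)(t)|\lesssim m^{1/2}|v(t)|+m(1+|t|)^{-1/2}e^{-cm|t|},
\end{align*}
so $\|V_{12}^*\psi\|=O(m^{1/2})$. The main term of~\eqref{eq:V12} is odd in $s$ and does not contribute to $V_{12}^*1$. Applying dominated convergence to the remainder, we see that $V_{12}^*1$ converges in $L^2(\R)$ to the complex conjugate of
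\begin{align*}
 \lim_{x\to\infty}\int_{-x}^xW_{12}(s,t)\,ds=\frac{i\gamma'(t)}{2\pi}\pv\int_\R\frac{ds}{\gamma(s)-\gamma(t)},
\end{align*}
where the principal value is taken at $t$ and at infinity. If we close $\Sigma$ by a large semicircle in the upper half-plane, the principal value of $\int dw/(w-\gamma(t))$ over the closed curve is $\pi i$. In the limit the semicircle contributes $\pi i$ as well. Hence $\pv\int_\R\gamma'(s)(\gamma(s)-\gamma(t))^{-1}ds=0$, and we may replace $ds$ by $(1-\gamma'(s))\,ds=\overline{v(s)}\,ds$. This shows that $V_{12}^*1\to C^*v$. The second term in~\eqref{eq:four} is therefore $2\Real(\Psi,\beta y)+o(1)$.

Next, \eqref{eq:V11} and $|\phi^\flat(t)|\leq1+m|t|^{1/2}$ imply
\begin{align*}
 |(V_{11}\phi^\flat)(s)|\lesssim m\,(m|s|)^{-1/4}e^{-cm|s|}.
\end{align*}
Thus $\|V_{11}\phi^\flat\|=O(m^{1/2})$, and the third term in~\eqref{eq:four} is $o(1)$.

In the last term, the contributions which involve $\psi$ are bounded by a multiple of $m^2\int_1^\infty R^{1/2}e^{-cmR}\,dR=O(m^{1/2})$. It remains to compute $\iint V_{11}\,ds\,dt$. The strips $|s|\leq L$ and $|t|\leq L$ contribute $O(m|\log m|)$. If $s$ and $t$ belong to opposite ends then $|\gamma(s)-\gamma(t)|=r-\ell$, and these two regions together give
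\begin{align*}
 &\frac{m+E_+}\pi\int_{2L}^\infty(r-2L)\big(K_0(\kappa(r-\ell))-K_0(\kappa r)\big)\,dr\\
 &\qquad=\frac{m+E_+}\pi\bigg(\ell\int_0^\infty K_0(\kappa r)\,dr+O(|\log m|)\bigg)=\frac{(m+E_+)\,\ell}{2\kappa}+o(1).
\end{align*}
Since $2\kappa=a(m+E_+)$, the last term in~\eqref{eq:four} equals $\frac\ell a|\beta|^2+o(1)$. This proves~(ii). \qed

\end{document}
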